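\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={16cm,25cm}]{geometry}

\numberwithin{equation}{section}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lem}[pr]{Lemma}
\newtheorem{col}[pr]{Corollary}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\D}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\w}{\omega}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{Pair creation and the scattering operator of the quantized Dirac field
in long-range electromagnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
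\maketitle

\begin{abstract}
\noindent
The quantized massive Dirac field is considered in an external field of
arbitrary strength, made of radiation, infrared tails and the fields of
colliding extended charges. The incoming and outgoing vacua are constructed,
and the projections defining them are shown to differ by an operator with a
Schwartz kernel. The two Fock representations are therefore unitarily
equivalent, and the expected number of created pairs is finite. Any power
decay of the tails of the potential is admitted. For dispersing fields of
Coulomb order, in particular for source-free light pulses, a unitary
scattering operator is obtained in the Fock space of the free field.

\vskip .2in
\noindent
PACS numbers: 03.65.Pm, 03.70.+k, 11.10.Jj, 12.20.Ds
\end{abstract}

\section{Introduction}

Two of the oldest predictions of the theory of the positron are the creation
of pairs by colliding light \cite{bw} and by colliding nuclei \cite{ll}. When
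the electromagnetic field is treated as given, the mathematical question behind
such calculations is easy to state. The Dirac field has an incoming and an
outgoing vacuum, described by projections $P^\inn$ and $P^\out$ in the space of
classical solutions. One vacuum is a vector in the Fock space of the other if
and only if $P^\out-P^\inn$ is a Hilbert--Schmidt operator \cite{ss,ps}. Only
in that case is there a unitary scattering operator of the quantized field.

This condition has been verified, without perturbation theory, for potentials
which are switched off at large times: see Ruijsenaars \cite{rui}, Palmer
\cite{pal}, Langmann and Mickelsson \cite{lm}, Deckert, D\"urr, Merkl and
Schottenloher \cite{ddms}, and the review \cite{der}. These criteria ask for
test functions, or for spatial norms of the potential which are integrable in
time. Neither of the two processes meets them. A solution of the free Maxwell
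equations keeps its energy for all times, and a nucleus keeps its Coulomb
field. Microlocal methods have given the Hadamard property of asymptotic vacua
and Fredholm properties of massive wave operators under weaker decay
\cite{gw,gs,dvw}, and they have been extended to coefficients of radiative type
\cite{sus}. For the classical Dirac equation in fields with Coulomb and
infrared tails, Herdegen constructed wave operators \cite{her95} and proved
their completeness \cite{her21}. To our knowledge the Hilbert--Schmidt
condition has remained unproved both for light pulses and for collisions of
charges.

We prove it here for a class of potentials which contains both cases and their
superpositions. There is no restriction on the strength of the field, so the
nuclei may be supercritical, and the tails may fall off with any positive
power. The class is described in Section \ref{spot}. Section \ref{sline}
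contains two estimates for the Dirac field averaged along timelike lines. In
Section \ref{svac} we construct $P^\inn$ and $P^\out$ and obtain the main
result, Proposition \ref{main}: their difference has a kernel in the Schwartz
space. The relation to free asymptotic particles is the subject of Section
\ref{sscat}.

The difficulty is that, in a fixed frame, radiation has frequencies comparable
with the mass at all times. An observer who follows it with a large Lorentz
factor, however, sees it red-shifted. To each distant point we assign an
inertial observer for whom the field is nearly static, and we separate
positive from negative frequencies along the world-line of that observer. The
result satisfies the Dirac equation up to a Schwartz function. The filter used
for the separation is of the kind familiar from quasi-adiabatic continuation
\cite{hw}, and the rapid decrease of the error is a local counterpart of the
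adiabatic theorem to all orders \cite{nen}. The field is prescribed and smooth
throughout, so neither back-reaction nor point nuclei are covered.

The signature is $(+,-,-,-)$. For $x=(t,\vec x)$ we write $|x|$ for the
Euclidean norm, $\jb{x}=(1+|x|^2)^{1/2}$, and
\[
 R=\jb{x},\qquad u=|t|-|\vec x|,\qquad \Lambda=x^a\D_a .
\]
The mass $m$ is positive and the charge is absorbed in the real potential $A$.
The Dirac equation is
\begin{equation}\label{dirac}
 \Dc\psi\equiv[\g\cdot(i\D-A)-m]\psi=0 ,
\end{equation}
or $i\D_t\psi=(H_0+V)\psi$ with $H_0=-i\vec\alpha\cdot\nabla+m\g^0$ and
$V=\g^0\g\cdot A$. In another inertial frame, $\psi$ and $V$ stand for the
transformed objects. The space $\Hc$ of solutions is identified with the space
$L^2(\mR^3,\mathbb C^4)$ of data at $t=0$. Its norm is the same in all frames.
The unitary propagator is $U(t,s)$, and $\Hc_0$ is the dense subspace of
solutions with data in $C_0^\infty$.

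\section{Long-range potentials and adapted observers}
\label{spot}

Fix $0<\si<1$. Let $L_j$ be finitely many distinct timelike half-lines starting
at the origin, each going to the future or to the past, and let $v_j$ be their
future-pointing unit tangents. They give the asymptotic directions of the
nuclei, and there may be none. We assume that $A$ is smooth and has the
following two properties.

\begin{itemize}
\item[(A)] Outside any conic neighbourhood of the half-lines $L_j$, for all $k$
and $\alpha$,
\begin{equation}\label{A}
 |\Lambda^k\D^\alpha A(x)|\le C_{k\alpha}\,R^{-\si}\jb{u}^{-|\alpha|}.
\end{equation}
\item[(B)] Each $L_j$ has a conic neighbourhood $C_j$ in which, in coordinates
$(\tau,\vec y)$ of a rest frame of $v_j$,
\begin{equation}\label{B}
 |\D_\tau^k\D_{\vec y}^\alpha A|\le C_{k\alpha}\jb{\tau}^{-k\si},\qquad
 V(\tau,\vec y)-W_j(\vec y-\vec y_j(\tau))\to0\quad(|\tau|\to\infty).
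\end{equation}
The limit is uniform in $C_j$. Here $W_j$ is a continuous hermitian matrix
function vanishing at infinity, and $\vec y_j$ is some function of $\tau$.
\end{itemize}

\noindent
We take the cones $C_j$ so narrow that their closures, less the origin, are
disjoint and timelike. Note that $A$ and all its derivatives are bounded. In
Section \ref{sscat} we shall also use a stronger condition.

\begin{itemize}
\item[(C)] There are no nuclei, and $|Z^kA_a|\le C_kR^{-\si}$ for every product
$Z^k$ of $k$ vector fields taken from $\D_a$, $x_a\D_b-x_b\D_a$ and $\Lambda$.
\end{itemize}

\noindent
It implies (A) by the standard inequality
$\jb{u}^{|\alpha|}|\D^\alpha g|\le C\sum_{k\le|\alpha|}|Z^kg|$ \cite{hor}.

We show in the Appendix that (C) holds for free electromagnetic fields,
including those with $1/|\vec x|$ tails of the potential. We also show that (A)
and (B) hold when the retarded fields of extended charges on scattering
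trajectories are added.

The spectrum of $H_0+W_j$ in $(-m,m)$ is discrete, because $W_j$ is relatively
compact. We choose a Fermi level $\mu\in(-m,m)$ which is an eigenvalue of none
of these operators. Bound states below $\mu$ will be occupied in the asymptotic
vacua. We then choose $d>0$ such that
\[
 J=[\mu-2d,\mu+2d]\subset(-m,m)
\]
is disjoint from the spectra of all the $H_0+W_j$. Without nuclei one may take
$\mu=0$.

The observers are defined as follows. Let $0\le\phi_j\le1$ be smooth,
homogeneous of degree $0$ for $|x|\ge1$, supported in a closed subcone of the
interior of $C_j$, and equal to $1$ for $|x|\ge1$ in a conic neighbourhood
$C_j'$ of $L_j$. With $\delta=\si/10$, let $n(x)$ be the future-pointing unit
vector with spatial part
\begin{equation}\label{n}
 \vec n(x)=\sum_j\phi_j\vec v_j+\Big(1-\sum_j\phi_j\Big)R^{\delta-2}\,t\,\vec x .
\end{equation}
Then $|n(x)|\le CR^\delta$ and $|\D n(x)|\le CR^{\delta-1}$, and the higher
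derivatives of $n(x)$ are bounded. A future-pointing unit vector $n$ will be
called \emph{adapted at $x$} if $|n-n(x)|\le R^{-1/2}$.

\begin{lem}\label{geo}
Let $R$ be large, let $n$ be adapted at $x$, and put $\e=R^{-\delta}$. There
are inertial coordinates $(\tau,\vec y)$ with origin $x$ and time axis $n$ such
that, in the box $|\tau|,|\vec y|\le1/\e$,
\begin{equation}\label{slow}
 |\D_\tau^kV|+|(n\cdot\D)^kA|\le C_k\e^k,\qquad k\ge1 .
\end{equation}
Here $V$ refers to the new frame and $A$ to the original one. Moreover, there
is a function $W$, either zero or a translate of some $W_j$, such that
$\sup_{|\vec y|\le1/\e}|V(0,\vec y)-W(\vec y)|\to0$ as $R\to\infty$. Both
statements are uniform in $x$ and $n$.
\end{lem}

\begin{proof}
The points $x'$ of the box satisfy $|x'-x|\le CR^{2\delta}\le R^{1/4}$.

Let $x\in C_j'$. Then the box lies in $C_j$, and $n=v_j+O(R^{-1/2})$. We choose
the axes within $O(R^{-1/2})$ of those used in (B). Expansion of $(n\cdot\D)^k$
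gives (\ref{slow}), with $R^{-\min(\si,1/2)}$ in place of $\e$. The second
statement follows from (\ref{B}), since $A$ is bounded and Lipschitz.

Let now $x$ lie in no $C_j'$, so that (\ref{A}) holds in the box. We claim that
\begin{equation}\label{slow2}
 |(n\cdot\D)^kA(x')|\le C_kR^{-\si}\e^k,\qquad k\ge0 .
\end{equation}
If $|u(x)|\ge R^{1/2}$, each derivative along $n$ contributes
$R^{\delta-1/2}\le\e$, and the claim follows. If $|u(x)|\le R^{1/2}$, then all
$\phi_j(x)$ vanish. Thus $\vec n(x)=c\,\vec x$ with
$c=R^{\delta-2}t=O(R^{\delta-1})$, and $|\vec n(x)|$ is comparable with
$R^\delta$. It follows that
\[
 n^0(x)=|\vec n(x)|+O(\e)=ct+O(\e).
\]
Hence $n=cx'+e$ with $|e|\le C\e$, and also $|c|\le C\e$. Expand
$(n\cdot\D)^k$ accordingly. The operator
$x'^{a_1}\cdots x'^{a_l}\D_{a_1}\cdots\D_{a_l}$ is equal at $x'$ to
$\Lambda(\Lambda-1)\cdots(\Lambda-l+1)$, so (\ref{A}) gives (\ref{slow2}).

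The change of frame multiplies the components of $A$ by at most $CR^\delta$.
Since $\delta<\si$, both statements follow, with $W=0$.
\end{proof}

\section{Dirac field along timelike lines}
\label{sline}

In this section $\psi\in\Hc_0$. Such a solution is smooth and is supported in a
set $|\vec x|\le|t|+C$. By differentiating the equation and using the
boundedness of the derivatives of $A$, one finds inductively that
$\|\psi(t)\|_{H^s}\le C\jb{t}^s$. All derivatives of $\psi$ are therefore
polynomially bounded, and the integrals below converge. Commuting also with
powers of $\vec x$, one sees that $U(0,t)$ is polynomially bounded in $t$ on
$\Sc(\mR^3)$.

The first estimate is a quantitative form of an observation of Borchers
\cite{bor}: smearing in time makes a field smooth in space.

\begin{lem}\label{smear}
For every point $x$, future-pointing unit vector $n$ and $\kappa\in\Sc(\mR)$,
\begin{equation}\label{sm1}
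 \Big|\int\kappa(\tau)\,(\D^\alpha\psi)(x+\tau n)\,d\tau\Big|
 \le C_\alpha\,(n^0)^{C_\alpha}\,\|\kappa\|_{W^{|\alpha|+2,1}}\,\|\psi\| .
\end{equation}
\end{lem}

\begin{proof}
We work in a rest frame of $n$ with origin $x$, where
$|\D^\beta V|\le C_\beta(n^0)^{1+|\beta|}$. Let $\kappa(\tau,\vec y)$ be a
scalar function whose derivatives decrease rapidly in $\tau$, uniformly in
$\vec y$. We claim that for $s=0,1,\dots$
\begin{equation}\label{sm2}
 \Big\|\int\kappa\psi\,d\tau\Big\|_{H^s}\le C_s(n^0)^{C_s}\|\psi\|
 \sum_{|\beta|\le s}\int\sup_{\vec y}|\D^\beta\kappa|\,d\tau .
\end{equation}
For $s=0$ this follows from the conservation of the norm. The equation gives
\[
 H_0\int\kappa\psi\,d\tau
 =-\int\big(i\vec\alpha\cdot\nabla\kappa+i\D_\tau\kappa+\kappa V\big)\psi\,d\tau .
\]
The right side is a finite sum of constant matrices times integrals of the
original type. As $\|g\|_{H^{s+1}}\le C\|H_0g\|_{H^s}$, the claim follows by
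induction. To obtain (\ref{sm1}), move the $\tau$-derivatives onto $\kappa$ and
use $H^2\subset L^\infty$. Returning to the original frame costs a further
power of $n^0$.
\end{proof}

Let $\Sc_J$ be the space of functions
$\kappa(\tau)=\int\hat\kappa(\w)e^{i\w\tau}d\w$ with $\hat\kappa$ smooth and
supported in $J$. Integration against $\kappa$ selects the components
$e^{-i\w\tau}$ with $\w\in J$. An adapted observer finds almost no such
components.

\begin{lem}\label{gap}
Let $\kappa\in\Sc_J$. For all $\alpha$ and $N$, uniformly in $x$ and in $n$
adapted at $x$,
\begin{equation}\label{gap1}
 \Big|\int\kappa(\tau)\,(\D^\alpha\psi)(x+\tau n)\,d\tau\Big|
 \le C\,R^{-N}\|\psi\| .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{smear} we may assume that $R$ is large. We use the coordinates of
Lemma \ref{geo}. Let $V_0(\vec y)$ be equal to $V(0,\vec y)$ for
$|\vec y|\le1/\e$ and to $W(\vec y)$ elsewhere, and put $H=H_0+V_0$. Since
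$V_0-W$ is uniformly small, the spectrum of $H$ stays at a fixed positive
distance from $J$. Conjugation with $\jb{\eta\vec y}^M$ changes $H$ by an
operator of norm $O(M\eta)$. Taking $\eta$ small, as in the Combes--Thomas
argument \cite{ct}, we find that for each $M$ the operators
\begin{equation}\label{res}
 \jb{\vec y}^{-M}(\w-H)^{-1}\jb{\vec y}^{M},\qquad\w\in J,
\end{equation}
and their $\w$-derivatives are uniformly bounded.

Fix $N$. Let $b_k(\vec y)$ be equal to $\D_\tau^kV(0,\vec y)/k!$ for
$|\vec y|\le1/\e$ and to zero elsewhere. Then
\begin{equation}\label{tay}
 V-V_0=\sum_{k=1}^{N-1}\tau^kb_k+b,\qquad |b_k|\le C\e,\qquad
 |b|\le C\e^N(1+|\tau|+|\vec y|)^{2N}.
\end{equation}
Inside the box this is Taylor's formula with (\ref{slow}). Outside the box it
holds because $\e(|\tau|+|\vec y|)\ge1$ and $|V|\le C/\e$.

Consider operator-valued kernels $K(\tau)=\int\hat K(\w)e^{i\w\tau}d\w$, where
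$\hat K$ is smooth, is supported in $J$, and has finite seminorms
$\sup_\w\|\hat K^{(l)}(\w)\jb{\vec y}^M\|$ for all $l$ and $M$. These seminorms
control $\sup_\tau\jb{\tau}^M\|K(\tau)\jb{\vec y}^M\|$. Write
$\psi[K]=\int K(\tau)\psi(\tau)\,d\tau$. By (\ref{res}), the kernel $K_1$ with
$\hat K_1=\hat K(\w-H)^{-1}$ belongs to the same class, with uniform bounds.
Integration by parts and (\ref{tay}) give
\[
 \psi[K]=\int K_1(i\D_\tau-H)\psi\,d\tau=\int K_1(V-V_0)\psi\,d\tau
 =\psi[K']+\int K_1b\,\psi\,d\tau ,
\]
where $K'=\sum_{k=1}^{N-1}\tau^kK_1b_k$. The last integral has norm
$O(\e^N)\|\psi\|$. Multiplication by $\tau$ does not enlarge the support in
$\w$, so $K'$ is again in the class. Each of its seminorms is bounded by $C\e$
times a finite sum of seminorms of $K$. After $N$ steps we obtain
$\|\psi[K]\|\le C\e^N\|\psi\|$.

Take for $K(\tau)$ the product of $\kappa(\tau)$ and the characteristic
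function of the unit ball $B$. Then $g=\int\kappa\psi\,d\tau$ satisfies
$\|g\|_{L^2(B)}\le C_N\e^N\|\psi\|$ for all $N$. By (\ref{sm2}), each Sobolev
norm of $g$ is bounded by a fixed power of $R$ times $\|\psi\|$. The inequality
\[
 \|g\|_{C^k(B)}^2\le C\|g\|_{L^2(B)}\|g\|_{H^{2k+4}(B)}
\]
now gives rapid decrease of all spatial derivatives of $g$ at $\vec y=0$.
Derivatives in $\tau$ are moved onto $\kappa$, which remains in $\Sc_J$, and
the change of frame costs a fixed power of $R$.
\end{proof}

\section{Asymptotic vacua}
\label{svac}

By a \emph{step} we mean a smooth real function $\chi$ which is equal to $0$ to
the left of $J$ and to $1$ to the right of $J$. Its transform
\[
 k(\tau)=\frac1{2\pi}\int\chi(\w)e^{i\w\tau}d\w
\]
is the sum of a compactly supported distribution and a Schwartz function, and
$\tau^lk(\tau)\in\Sc_J$ for $l\ge1$. For $\psi\in\Hc_0$ we put
\begin{equation}\label{filter}
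 (\Phi_{n,\chi}\psi)(x)=\int k(\tau)\,\psi(x+\tau n)\,d\tau,\qquad
 (\Phi\psi)(x)=(\Phi_{n(x),\chi}\psi)(x).
\end{equation}
Thus $\Phi\psi(x)$ is the part of $\psi$ with frequencies above the Fermi
level, as measured by the observer passing through $x$. Near a nucleus this
observer is at rest in the asymptotic frame of the nucleus, as in the Furry
picture. Away from the nuclei the potential tends to zero, and for a free field
all inertial observers agree on the sign of the frequency.

The function $\Phi\psi$ is smooth and polynomially bounded. It decreases
rapidly, with all derivatives, in the region $|\vec x|\ge2|t|$. Indeed, for
large $R$ the line in (\ref{filter}) meets the support of $\psi$ there only
when $|\tau|\ge cR^{1-\delta}$.

\begin{pr}\label{error}
For all $\alpha$ and $N$ there is a constant such that
\begin{equation}\label{err1}
 |\D^\alpha(\Dc\Phi\psi)(x)|\le C\,R^{-N}\|\psi\|,\qquad\psi\in\Hc_0 .
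\end{equation}
\end{pr}

\begin{proof}
With $n=n(x)$, equation (\ref{dirac}) gives
\begin{equation}\label{err2}
\begin{aligned}
 (\Dc\Phi\psi)(x)={}&i\g^a\,\D_an^b\int\tau k(\tau)\,(\D_b\psi)(x+\tau n)\,d\tau\\
 &+\int k(\tau)\,\g\cdot[A(x+\tau n)-A(x)]\,\psi(x+\tau n)\,d\tau .
\end{aligned}
\end{equation}
Both terms contain a factor $\tau$, which removes the singularity of $k$. Every
derivative of (\ref{err2}) is thus a finite sum of integrals of the form
(\ref{sm1}), with kernels whose Schwartz seminorms are polynomially bounded in
$R$. Hence
\begin{equation}\label{err3}
 |\D^\alpha\Dc\Phi\psi|\le C_\alpha R^{C_\alpha}\|\psi\| .
\end{equation}
By interpolation on unit balls it now suffices to prove (\ref{err1}) for
$\alpha=0$ and large $R$.

The first term of (\ref{err2}) is covered by Lemma \ref{gap}. In the second we
write
\[
 A(x+\tau n)-A(x)=\sum_{l=1}^{M-1}\frac{\tau^l}{l!}(n\cdot\D)^lA(x)+\tau^MB(\tau).
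\]
The sum is again covered by Lemma \ref{gap}. By (\ref{slow}) and the integral
form of the remainder, $B$, $B'$ and $B''$ are $O(\e^M)$ for $|\tau|\le1/\e$.
For all $\tau$ they are bounded by a power of $R$. Since $\tau^Mk$ is a
Schwartz function, $\|\tau^MkB\|_{W^{2,1}}\le C_M\e^M$. Lemma \ref{smear}
bounds the corresponding integral by $C_MR^{(C_0-M)\delta}\|\psi\|$, where
$C_0$ does not depend on $M$. As $M$ is arbitrary, the proof is complete.
\end{proof}

We come to the main result.

\begin{pr}\label{main}
Assume {\rm(A)} and {\rm(B)}. For $\psi\in\Hc_0$ the limits
\begin{equation}\label{P}
 P^\out\psi=\lim_{t\to+\infty}U(0,t)(\Phi\psi)(t),\qquad
 P^\inn\psi=\lim_{t\to-\infty}U(0,t)(\Phi\psi)(t)
\end{equation}
exist in $\Hc$ and do not depend on the step $\chi$. They extend to orthogonal
projections in $\Hc$. The operator $P^\out-P^\inn$ has an integral kernel in
$\Sc(\mR^3\times\mR^3)$. In particular, it is of trace class.
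\end{pr}

\begin{proof}
Put $r=\g^0\Dc\Phi\psi$. Then
$\frac{d}{dt}U(0,t)(\Phi\psi)(t)=-iU(0,t)r(t)$. By Proposition \ref{error} the
limits exist, and
\begin{equation}\label{diff}
 (P^\out-P^\inn)\psi=-i\int U(0,t)\,r(t)\,dt .
\end{equation}
The transforms of two steps differ by an element of $\Sc_J$. By Lemma
\ref{gap}, they lead to the same limits.

We show next that
\begin{equation}\label{orth}
 (P^\out\varphi,\psi-P^\out\psi)=0,\qquad\varphi,\psi\in\Hc_0 .
\end{equation}
Let $\theta\in C_0^\infty(\{1<t<2\})$ be equal, for $|\vec x|\le5$, to a
function of $t$ with integral $1$. The scalar product in (\ref{orth}) is the
limit as $T\to\infty$ of
\begin{equation}\label{slab}
 \int T^{-1}\theta(x/T)\,(\Phi\varphi)^\dagger(\psi-\Phi\psi)\,d^4x .
\end{equation}
Using a lattice partition of unity of mesh $T^{1/4}$, split
$T^{-1}\theta(x/T)$ into $O(T^3)$ functions $h$. For one of them, choose a
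point $x_*$ in its support and put $n_*=n(x_*)$. Then
\begin{equation}\label{h}
 |(n_*\cdot\D)^lh|\le C_l\,T^{l(\delta-1/4)},\qquad l\ge0 .
\end{equation}

On the support of $h$ we have $|n(x)-n_*|\le CT^{\delta-3/4}$. Join $n(x)$ to
$n_*$ by unit vectors $n_s$ whose spatial parts depend linearly on $s$. For
large $T$ they are all adapted at $x$, and
\begin{equation}\label{homot}
 \frac d{ds}(\Phi_{n_s,\chi}\psi)(x)
 =\dot n_s^a\int\tau k(\tau)\,(\D_a\psi)(x+\tau n_s)\,d\tau .
\end{equation}
Lemma \ref{gap} therefore allows us to replace $n(x)$ by $n_*$, and $\chi$ by
any other step, with an error $O(T^{-\infty})$. Choose steps $\chi_1$ and
$\chi_2$ with $\chi_1=0$ on $(-\infty,\mu+d]$ and $\chi_2=1$ on
$[\mu-d,\infty)$. Up to $O(T^{-\infty})$, the contribution of $h$ to
(\ref{slab}) is $\int hp\,d^4x$, where
\[
 p=(\Phi_{n_*,\chi_1}\varphi)^\dagger(\psi-\Phi_{n_*,\chi_2}\psi),\qquad
 |p|\le CT^C\jb{x}^C .
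\]

Restrict the two factors to a line parallel to $n_*$. The first has frequencies
in $[\mu+d,\infty)$ and the second in $(-\infty,\mu-d]$. Hence the Fourier
transform of $p$ along this line vanishes on $(-2d,2d)$. For every $l\ge2$ we
can then write $p=\D_\tau^l(q_l*p)$ along these lines. Here $q_l$ is a fixed
bounded, rapidly decreasing function, whose transform is smooth and inverts the
symbol of $\D_\tau^l$ outside $(-d,d)$. Integrating by parts $l$ times and
using (\ref{h}), we get
\begin{equation}\label{nonst}
 \int hp\,d^4x=O(T^{-\infty}),
\end{equation}
uniformly in $h$. Summation over $h$ proves (\ref{orth}).

Taking $\varphi=\psi$ in (\ref{orth}) gives $\|P^\out\psi\|\le\|\psi\|$, so
$P=P^\out$ extends to $\Hc$. Then (\ref{orth}) reads $P^*=P^*P$, which means
that $P$ is an orthogonal projection. The same argument at negative times
applies to $P^\inn$.

Finally, (\ref{diff}) and (\ref{err1}) show that $G=P^\out-P^\inn$ maps $\Hc$
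continuously into $\Sc(\mR^3)$. With $\mathcal N=1-\Delta+|\vec x|^2$, all the
operators $\mathcal N^lG$ are bounded. They are then Hilbert--Schmidt, since
$\mathcal N^{-2}$ is Hilbert--Schmidt. So are their adjoints $G\mathcal N^l$.
The matrix elements of $G$ between Hermite functions therefore decrease rapidly
in both indices, which is the assertion about the kernel.
\end{proof}

Every orthogonal projection $P$ in $\Hc$ defines a Fock representation of the
quantized Dirac field. Its particles are described by $P\Hc$ and its
antiparticles by the conjugate of $(1-P)\Hc$. Two such representations are
unitarily equivalent if and only if the difference of the projections is
Hilbert--Schmidt \cite{ss,ps}. In the incoming vacuum, the expected numbers of
outgoing particles and antiparticles are
\[
 N_+=\|P^\out(1-P^\inn)\|_{\rm HS}^2,\qquad
 N_-=\|(1-P^\out)P^\inn\|_{\rm HS}^2 .
\]
Thus $N_++N_-=\tr G^2$ and $N_+-N_-=\tr G$.

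\begin{col}\label{fock}
Under {\rm(A)} and {\rm(B)} the incoming and outgoing Fock representations are
unitarily equivalent, and $N_+$ and $N_-$ are finite. If there are no nuclei,
then $N_+=N_-$.
\end{col}

\begin{proof}
Only the last statement remains to be shown. Replace $A$ by $sA$,
$0\le s\le1$. Without nuclei the same $J$ and $n(x)$ serve for all $s$, and all
the estimates are uniform in $s$. For fixed data in $C_0^\infty$, the
expression (\ref{err2}) is continuous in $s$. By (\ref{diff}) and dominated
convergence, $G_s$ is strongly continuous. The Hermite series for $\tr G_s$
converges uniformly in $s$, so the trace is continuous. It is an integer, being
the trace of a difference of projections \cite{ass}. For $s=0$ the expression
(\ref{err2}) vanishes, because a free solution has no frequencies in $J$ in any
frame. Hence $\tr G_1=0$.
\end{proof}

\section{The scattering operator}
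\label{sscat}

We now relate the two projections to free particles. Following \cite{her95}, we
describe these by functions on the hyperboloid of four-velocities $z$, and we
remove the long-range phase by a change of gauge. For a $\mathbb C^4$-valued
function $f(z)$ put $f_\pm=E_\pm f=\frac12(1\pm\g\cdot z)f$. Let $\Kc$ be the
Hilbert space with the norm
\[
 \|f\|^2=\int\big(|f_+|^2+|f_-|^2\big)\frac{d^3z}{(z^0)^2}.
\]
Inside the light cone write $x=\la z$, where $\la$ has the sign of $t$, and set
\begin{equation}\label{wf}
 w_f(x)=|\la|^{-3/2}\sum_\pm e^{\mp i(m\la+\frac{3\pi}4\sgn\la)}f_\pm(z),
 \qquad \Theta(x)=\int_0^1x\cdot A(sx)\,ds .
\end{equation}
Outside the cone we put $w_f=0$. The function $w_f$ is the stationary phase
form of a free Dirac wave, whose positive and negative energy parts are
described by $f_+$ and $f_-$. For $f\in C_0^\infty$, a change of variables and
the Riemann--Lebesgue lemma give
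\begin{equation}\label{norm}
 \|w_f(t)\|\le\sqrt2\,\|f\|,\qquad\lim_{|t|\to\infty}\|w_f(t)\|=\|f\| .
\end{equation}

\begin{pr}\label{wave}
Assume {\rm(A)} and {\rm(B)} with $\si>1/2$. There is an isometry
$\Omega^\out:\Kc\to\Hc$ such that, for $f\in C_0^\infty$ vanishing near the
points $v_j$ and for $t\ge1$,
\begin{equation}\label{cook}
 \|U(t,0)\Omega^\out f-(e^{-i\Theta}w_f)(t)\|\le C\,t^{1-2\si}\|f\|_{H^2}.
\end{equation}
The constant is uniform for supports in a fixed compact set avoiding the $v_j$.
Moreover, $P^\out\Omega^\out=\Omega^\out E_+$. The same holds for
$\Omega^\inn$ and $P^\inn$ at negative times.
\end{pr}

\begin{proof}
On the cone over the support of $f$, condition (A) gives
$|\D^\alpha A|\le CR^{-\si-|\alpha|}$, and hence
$|\D^\alpha\Theta|\le CR^{1-\si-|\alpha|}$. The operator
$\tilde\Dc=e^{i\Theta}\Dc e^{-i\Theta}$ has the potential
$\tilde A=A-\D\Theta$. This obeys the same bounds as $A$ on that cone, and
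$x\cdot\tilde A=0$. We have
\begin{equation}\label{square}
 \tilde\Dc(\tilde\Dc+2m)=-(\Box+m^2)-2i\tilde A\cdot\D+\tilde A\cdot\tilde A
 -i\g^a\g^b(\D_a\tilde A_b).
\end{equation}
Apply this to $w_f$. The operator $\Box+m^2$ replaces $f_\pm$ by
$-\la^{-2}(\Delta_z+\frac34)f_\pm$, where $\Delta_z$ is the Laplacian of the
hyperboloid. The derivative $\tilde A\cdot\D$ annihilates $\la$, so it does not
act on the exponentials. Using also $\g\cdot z\,f_\pm=\pm f_\pm$, we obtain
\[
 \|\tilde\Dc w_f(t)\|\le Ct^{-\si}\|f\|_{H^1},\qquad
 \|\tilde\Dc(\tilde\Dc+2m)w_f(t)\|\le Ct^{-2\si}\|f\|_{H^2}.
\]
Thus $e^{-i\Theta}(w_f+\tilde\Dc w_f/2m)$ solves (\ref{dirac}) up to an error
which is integrable in time. Duhamel's formula gives a solution satisfying
(\ref{cook}). By (\ref{norm}), the resulting map extends to an isometry.

It remains to show that $(\Omega^\out f_+,\psi-P^\out\psi)=0$ and
$(\Omega^\out f_-,P^\out\psi)=0$ for $\psi\in\Hc_0$. We repeat the proof of
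(\ref{orth}) with $e^{-i\Theta}w_{f_\pm}$ as the first factor in (\ref{slab}).
Consider a function $h$ whose support meets that of $w_f$, and write
$x_*=\la_*z_*$. On the support of $h$, the $l$-th derivative along $n_*$ of
\[
 \pm m(\la-z_*\cdot x)+\Theta
\]
is $O(T^{l(\delta-1/4)})$ for $l\ge1$. Hence $he^{-i\Theta}w_{f_\pm}$ is the
product of $e^{\mp imz_*\cdot x}$ and a function satisfying (\ref{h}). Along
$n_*$ this plane wave has the frequency $\pm m\,z_*\cdot n_*$, and
$z_*\cdot n_*\ge1$. The frequency lies above $J$ for $f_+$ and below $J$ for
$f_-$. The argument leading to (\ref{nonst}) therefore applies in both cases.
\end{proof}

When nuclei are present they may carry away bound particles, and we make no
claim about the ranges of the wave operators in that case. For dispersing
fields the wave operators are unitary. For potentials of Coulomb order this is
due to Herdegen \cite{her21}. We give a short proof under our hypotheses, by
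the vector field method of Klainerman \cite{kla}.

\begin{pr}\label{compl}
If {\rm(C)} holds with $\si>3/4$, then $\Omega^\inn$ and $\Omega^\out$ are
unitary.
\end{pr}

\begin{proof}
Let $\psi\in\Hc_0$ and let $t$ be large. In this proof $Z$ runs over the
Poincar\'e generators only. After constant matrices are added to them, they
commute with $i\g\cdot\D$. Condition (C) and Duhamel's formula then give, by
induction on $k$,
\begin{equation}\label{Z}
 \|Z^k\psi(t)\|\le C_k\,t^{k(1-\si)} .
\end{equation}

We show first that no charge accumulates at the light cone. With
$Z_i=t\D_i+x^i\D_t$ we have $\D_i=t^{-1}Z_i-t^{-1}x^i\D_t$. Hence, for
$|\vec x|\le2t$,
\[
 \Box=(1-|\vec x|^2/t^2)\,\D_t^2+O(t^{-1})Z^2+O(t^{-1})Z .
\]
Insert this in the squared equation, that is in (\ref{square}) with $A$ in
place of $\tilde A$, and in its first derivatives. By (\ref{Z}), for
$|\alpha|\le1$,
\begin{equation}\label{kg}
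 m^2\D^\alpha\psi=-(1-|\vec x|^2/t^2)\,\D_t^2\D^\alpha\psi+e_\alpha,\qquad
 \|e_\alpha(t)\|\le Ct^{2-3\si}.
\end{equation}
Since $|1-|\vec x|^2/t^2|\le3|u|/t$, another use of (\ref{Z}) gives
$\|\jb{u}^{-1}\D^\alpha\psi(t)\|\le Ct^{2-3\si}$. All derivatives of $A$ of
positive order are $O(t^{-\si}\jb{u}^{-1})$. Therefore
$\|\Dc\D_t^2\psi(t)\|\le Ct^{2-4\si}$. This is integrable, so
$\|\D_t^2\psi(t)\|$ is bounded. Now (\ref{kg}) with $\alpha=0$ and the support
property of $\psi$ yield
\begin{equation}\label{tight}
 \limsup_{t\to\infty}\|\psi(t)\|_{L^2(|\vec x|\ge(1-\eta)t)}\le C\eta .
\end{equation}

Fix $\eta>0$. Let $0\le\zeta\le1$ be a smooth compactly supported function of
$z$, equal to $1$ for $|\vec z|\le(1-\eta)z^0$. Put
$\tilde\psi=e^{i\Theta}\psi$ and
\[
 F(x)=\zeta(z)\,\la^{3/2}e^{i(m\la+3\pi/4)\g\cdot z}\,\tilde\psi(x).
\]
Let $f^t(z)$ be the restriction of $F$ to the time $t$, regarded as a function
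of $z$. Then $w_{f^t}(t)=\zeta\tilde\psi(t)$.

On the cone over the support of $\zeta$ we have
$\|Z_i\tilde\psi(t)\|\le Ct^{1-\si}$, by (\ref{Z}) and the bounds on $\Theta$.
The fields $Z_i$ span the tangent spaces of the hyperboloids, so the Dirac
equation gives
$\|(\D_\la+im\g\cdot z)\tilde\psi(t)\|\le Ct^{-\si}$ on this cone. It follows
that $Z_iF$ and $\la\D_\la F$, restricted to the time $t$, are $O(t^{1-\si})$
in $L^2(d^3z)$. On the same cone $t\D_i$ is a combination of these four fields
with bounded coefficients. Hence $\|f^t\|_{H^1}\le Ct^{1-\si}$.

Let $g^t$ be a mollification of $f^t$ at the scale $t^{-1/4}$. Then
\[
 \|f^t-g^t\|\le Ct^{3/4-\si},\qquad\|g^t\|_{H^2}\le Ct^{5/4-\si}.
\]
By (\ref{norm}) and (\ref{cook}),
\[
 \|\psi-\Omega^\out g^t\|\le\|(1-\zeta)\psi(t)\|
 +C_\eta\big(t^{3/4-\si}+t^{9/4-3\si}\big).
\]
Let $t\to\infty$ and then $\eta\to0$. By (\ref{tight}), $\psi$ lies in the
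range of $\Omega^\out$, which is closed. The proof for $\Omega^\inn$ is the
same.
\end{proof}

The one-particle scattering operator is $S=(\Omega^\out)^*\Omega^\inn$. By
Proposition \ref{wave},
\[
 E_+S-SE_+=(\Omega^\out)^*(P^\out-P^\inn)\,\Omega^\inn .
\]
A unitary operator in $\Kc$ is implemented in the Fock space defined by $E_+$
if and only if its commutator with $E_+$ is Hilbert--Schmidt \cite{ss,ps}.
Propositions \ref{main} and \ref{compl} therefore give the following.

\begin{col}\label{smatrix}
If {\rm(C)} holds with $\si>3/4$, then $S$ is unitary and $[E_+,S]$ is of trace
class. Consequently $S$ is implemented by a unitary operator in the Fock space
of the free Dirac field.
\end{col}

\section{Conclusions}

We have obtained the following results for the quantized massive Dirac field in
a smooth external field of arbitrary strength.
\begin{itemize}
\item[(i)] In the presence of radiation, long-range tails and extended charges
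on scattering trajectories, the incoming and outgoing vacua can be defined by
the frequencies seen by adapted inertial observers.
\item[(ii)] The two vacua differ by a Schwartz kernel. They generate equivalent
representations, and the expected number of created pairs is finite.
\item[(iii)] If no nuclei remain and the potential satisfies (C) with
$\si>3/4$, the process is described by a unitary operator in the free Fock
space. This covers source-free light pulses, with or without infrared tails.
\end{itemize}

\appendix
\section{Fields of radiation and of moving charges}

We verify the conditions of Section \ref{spot} for the fields mentioned there.

Let first $\Box A=0$, with data satisfying
\begin{equation}\label{data}
 |\D_{\vec x}^\alpha A(0,\vec x)|
 +\jb{\vec x}\,|\D_{\vec x}^\alpha\D_tA(0,\vec x)|
 \le C_\alpha\jb{\vec x}^{-\si-|\alpha|}.
\end{equation}
Schwartz data, and data with smooth homogeneous tails of Coulomb order, satisfy
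this for every $\si<1$. Each $Z^kA_a$ is again a solution with data of the same
kind. For $0<a<2$, the mean of $\jb{\vec y}^{-a}$ over the sphere of radius
$|t|$ about $\vec x$ is at most $CR^{-a}$. Kirchhoff's formula then gives
$|Z^kA_a|\le C_kR^{-\si}$, which is (C).

Consider next the current $j(t,\vec x)=\rho(\vec x-\vec q(t))\,\dot Q(t)$,
where $\rho\in C_0^\infty$ and $Q(t)=(t,\vec q(t))$. Assume that
\begin{equation}\label{traj}
 \sup|\dot{\vec q}\,|<1,\qquad
 |\vec q^{\,(k)}(t)|\le C_k\jb{t}^{1-k-\si}\quad(k\ge2).
\end{equation}
This admits the logarithmic deviations of Coulomb scattering, for every
$\si<1$. The velocity has limits as $t\to\pm\infty$, and these define two
half-lines $L_j$. Up to a constant factor, the retarded potential is the
spatial convolution of $\rho$ with the Li\'enard--Wiechert potential
$\dot Q(s)/(\dot Q(s)\cdot N)$. Here $s$ is the retarded time, and $N=x-Q(s)$
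is a future null vector.

For large $x$ outside conic neighbourhoods of the two half-lines, both $|N|$
and $\dot Q\cdot N$ are comparable with $R$. The relation
$t-s=|\vec x-\vec q(s)|$ gives $c\jb{u}\le\jb{s}\le CR$. Differentiating
$N\cdot N=0$, we find
\[
 \D_as=\frac{N_a}{\dot Q\cdot N},\qquad
 \Lambda s=\frac{Q\cdot N}{\dot Q\cdot N},\qquad
 \Lambda N=N+Q-\dot Q\,\Lambda s .
\]
Say that a function of $(s,N)$ has type $(a,b)$ if it is a symbol of order $a$
in $s$ and is homogeneous of degree $b$ in $N$. By the above formulae, $\D$
turns it into a sum of terms of types $(a-1,b)$ and $(a,b-1)$. The operator
$\Lambda$ gives the types $(a,b)$ and $(a+1,b-1)$. The potential has type
$(0,-1)$. After $\Lambda^k\D^\alpha$ is applied, all terms therefore have
$a+b=-1-|\alpha|$ and $b\le-1$. They are bounded by
\[
 C\jb{s}^aR^b\le CR^{-1}\jb{s}^{-|\alpha|}\le CR^{-1}\jb{u}^{-|\alpha|}.
\]
These bounds are stable under bounded translations, so they survive the
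convolution with $\rho$. This proves (A).

For (B) we use the formula
\[
 A(t,\vec x)=\int j(t-|\vec y|,\vec x-\vec y)\,\frac{d^3y}{|\vec y|}.
\]
The map $\vec y\mapsto\vec y+\vec q(t-|\vec y|)$ is uniformly bi-Lipschitz. The
integrand is thus supported in a set of bounded diameter, on which
$\jb{\vec y}$ is comparable with $\jb{\vec x-\vec q(t)}$. For large $x$ in a
narrow cone about $L_j$ we have $|\vec y|\le|t|/2$ on this set. By
(\ref{traj}), $(v_j\cdot\D)^k\D^\alpha j=O(|t|^{-k\si})$ at the corresponding
times, and the first bound in (\ref{B}) follows.

When $\vec x-\vec q(t)$ stays bounded, the same formula shows that $A$
approaches, uniformly, the potential of the charge moving through $Q(t)$ with
constant velocity $v_j$. Away from the charge both potentials are
$O(|\vec x-\vec q(t)|^{-1})$. The limiting potential is static in the rest
frame of $v_j$, which gives the second part of (\ref{B}).

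Finally, let several charges have pairwise distinct incoming velocities and
pairwise distinct outgoing velocities. In a narrow cone about one of the
half-lines, the fields of the other charges, and any free field with data
(\ref{data}), satisfy $|\D^\alpha A|\le CR^{-\si-|\alpha|}$. The sum of all
these fields therefore satisfies (A) and (B).

\begin{thebibliography}{99}
\bibitem{bw} G. Breit and J. A. Wheeler, Phys. Rev. {\bf46}, 1087 (1934).
\bibitem{ll} L. D. Landau and E. M. Lifshitz, Phys. Z. Sowjetunion {\bf6}, 244
(1934).
\bibitem{ss} D. Shale and W. F. Stinespring, J. Math. Mech. {\bf14}, 315 (1965).
\bibitem{ps} R. T. Powers and E. St{\o}rmer, Commun. Math. Phys. {\bf16}, 1
(1970).
\bibitem{rui} S. N. M. Ruijsenaars, Commun. Math. Phys. {\bf52}, 267 (1977).
\bibitem{pal} J. Palmer, J. Math. Anal. Appl. {\bf64}, 189 (1978).
\bibitem{lm} E. Langmann and J. Mickelsson, J. Math. Phys. {\bf37}, 3933 (1996).
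\bibitem{ddms} D.-A. Deckert, D. D\"urr, F. Merkl and M. Schottenloher,
J. Math. Phys. {\bf51}, 122301 (2010).
\bibitem{der} J. Derezi\'nski, J. Math. Phys. {\bf55}, 075201 (2014).
\bibitem{gw} C. G\'erard and M. Wrochna, \emph{The massive Feynman propagator on
asymptotically Minkowski spacetimes}, Amer. J. Math. {\bf141} (2019).
\bibitem{gs} C. G\'erard and T. Stoskopf, \emph{Hadamard property of the in and
out states for Dirac fields on asymptotically static spacetimes}, Lett. Math.
Phys. {\bf112} (2022).
\bibitem{dvw} N. V. Dang, A. Vasy and M. Wrochna, \emph{Dirac operators and
local invariants on perturbations of Minkowski space}, preprint (2024).
\bibitem{sus} E. Sussman, \emph{Massive wave propagation near null infinity},
preprint (2023).
\bibitem{her95} A. Herdegen, J. Math. Phys. {\bf36}, 4044 (1995).
\bibitem{her21} A. Herdegen, \emph{Infrared problem vs gauge choice: scattering
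of classical Dirac field}, Ann. Henri Poincar\'e {\bf22} (2021).
\bibitem{hw} M. B. Hastings and X.-G. Wen, Phys. Rev. B {\bf72}, 045141 (2005).
\bibitem{nen} G. Nenciu, Commun. Math. Phys. {\bf152}, 479 (1993).
\bibitem{hor} L. H\"ormander, \emph{Lectures on Nonlinear Hyperbolic
Differential Equations} (Springer, Berlin, 1997).
\bibitem{bor} H.-J. Borchers, Nuovo Cimento {\bf33}, 1600 (1964).
\bibitem{ct} J.-M. Combes and L. Thomas, Commun. Math. Phys. {\bf34}, 251
(1973).
\bibitem{ass} J. Avron, R. Seiler and B. Simon, J. Funct. Anal. {\bf120}, 220
(1994).
\bibitem{kla} S. Klainerman, Comm. Pure Appl. Math. {\bf38}, 631 (1985).
\end{thebibliography}

\end{document}
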